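# A short proof of blowup for the pseudo-relativistic Hartree–Fock and cutoff Hartree–Fock–Bogoliubov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hainzl, Lenzmann, Lewin and Schlein proved finite-time blowup for the gravitational Hartree–Fock equation and for the Hartree–Fock–Bogoliubov equation with an angular momentum cutoff. We prove both theorems by one short argument. On states of bounded angular momentum, the singular pair potential can be replaced exactly by a truncated multipole expansion. A single commutator bound then controls the direct, exchange and pairing terms together. The proof also shows that the cutoff theorem does not need spherical symmetry.

## 1. The theorem

On $L^2(\mathbb R^3)$ let $p=-i\nabla$, $L=x\wedge p$ and $K=\sqrt{p^2+m^2}$ with $m\ge0$. Put
$$v=p/K,\qquad M=\sum_{l=1}^3x_lKx_l\ge 0,\qquad A=x\cdot p+p\cdot x .$$
Let $P_n$ be the projection onto angular momenta $\ell\le n$. On each sphere $|x|=r$ it is the orthogonal projection onto polynomials of degree at most $n$.

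The pair potential is $\kappa V(|x-y|)$, where $\kappa>0$ and, for some $\eta>0$,
$$V(r)=-\frac1r+w(r),\qquad w\in C^1([0,\infty);\mathbb R),\qquad r|w(r)|+(1+r^2)^{1+\eta}|w'(r)|\le C. \tag{1}$$
Constants $C$ depend only on $w$. We identify operators with their kernels. For a kernel $\Psi$, we write $V\Psi$ for the kernel $V(|x-y|)\Psi(x,y)$.

A *state* is a pair $(\gamma,\alpha)$ with $\alpha(x,y)=-\alpha(y,x)$, $\operatorname{Tr}(1+K)\gamma<\infty$ and
$$0\le\Gamma:=\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\bar\gamma\end{pmatrix}\le1 .$$
Since $\Gamma^2\le\Gamma$, we have $\alpha\alpha^*\le\gamma$. With $\rho(x)=\gamma(x,x)$, the particle number is $N=\operatorname{Tr}\gamma$ and the energy is
$$E=\operatorname{Tr}K\gamma+\frac\kappa2\iint V(|x-y|)\big(\rho(x)\rho(y)-|\gamma(x,y)|^2+|\alpha(x,y)|^2\big)\,dx\,dy .$$
The evolution equation is
$$i\dot\Gamma=\left[\begin{pmatrix}PHP&\kappa P(V\alpha)P\\ \kappa P(V\alpha)^*P&-P\bar HP\end{pmatrix},\Gamma\right],\qquad H=K+\kappa\,V*\rho-\kappa\,(V\gamma). \tag{2}$$
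We consider the two models of [5].

* **HF:** $P=1$ and $\alpha=0$.
* **Cutoff HFB:** $P=P_\Lambda$ for an integer $\Lambda\ge0$, with $P\gamma P=\gamma$ and $P\alpha P=\alpha$.

(In the arXiv text of [5] the block projection is misprinted as $\operatorname{diag}(P_\Lambda,1-P_\Lambda)$. Equation (2) is the model described there and used in the proof.)

As in [5], the blowup theorem concerns the unique maximal solution on $[0,T)$ supplied by the local Cauchy theory, which we take as given. This solution is continuous in the energy space and conserves $N$ and $E$. If $T<\infty$, then $\operatorname{Tr}|p|\gamma_t\to\infty$ as $t\uparrow T$. For HFB the local theory is stated in [5] for $\kappa<4/\pi$; the argument below does not use the size of $\kappa$.

**Theorem.** *Let $b=\sup_{r\ge0}\,(w(r)+rw'(r))_-$, where $f_-=\max(-f,0)$. Assume $\operatorname{Tr}(|x|^2+M)\gamma_0<\infty$ and one of the following.*

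1. *(HF) $\gamma_0$ commutes with rotations, $\operatorname{Tr}L^2\gamma_0<\infty$, and $E<-\frac\kappa2\,bN^2$.*
2. *(Cutoff HFB) $E<-\frac\kappa2\,b\,(N^2+N)$.*

*Then $T<\infty$, and hence $\operatorname{Tr}|p|\gamma_t\to\infty$ as $t\uparrow T$.*

The identity $M=|x|^2K-ix\cdot v$ and Cauchy–Schwarz give $|x|^2+M\le C_m(1+|x|^4+p^2)$. Our moment condition therefore follows from the condition $\operatorname{Tr}(|x|^4-\Delta)\gamma_0<\infty$ of [5]. So the theorem contains both main results of [5], Theorems 2 and 4, with the same energy thresholds.

### Previous work

Fröhlich and Lenzmann [2, 3] proved blowup for the Hartree equation by showing that $\operatorname{Tr}M\gamma_t$ would otherwise become negative. Hainzl and Schlein [4] treated HF for finite-rank projections and $w=0$, using conservation of $\operatorname{Tr}L^2\gamma_t$. The general theorems are due to Hainzl, Lenzmann, Lewin and Schlein [5], and I know of no later simplification of their proof.

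All these papers use Calderón's classical estimate [1]: for Lipschitz $f$,
$$\|[K,f]\|\le C\|\nabla f\|_\infty. \tag{3}$$

The proof in [5] separates variables, which turns $K$ into a different radial operator $K_\ell$ in each angular momentum sector. It must then bound $(K_\ell-K_{\ell'})r$. This takes an appendix based on the Bessel kernel of $K$ and Legendre recurrences. The direct, exchange and pairing terms are then estimated in three separate lemmas.

### What is new

We keep the virial strategy of [2, 3] and the conservation law of [4], and make two changes.

* **We truncate the potential instead of separating variables.** The truncated potential is still a multiplication operator, and (3) applies to it directly. The operators $K_\ell$ never appear, so the estimate comparing them is not needed.
* **We write the direct and exchange terms as a sum of pairing terms.** One estimate then covers all three terms in both models.

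The proof consists of one lemma (Section 2) and the virial computation (Section 3). It removes the spherical symmetry assumption from the cutoff theorem, and it weakens the moment assumption in both theorems.

The appendices cover two standard points that [5] quotes or assumes. Appendix A proves (3) by integration by parts. Appendix B justifies differentiating the expectations of $M$ and $A$. No lemma of [5] is used.

## 2. The truncated potential

For a one-particle operator $B$, let $B_x$ denote its action on the first variable of $\Psi(x,y)\in L^2(\mathbb R^6)$. We say that $\Psi$ has *degree at most $n$* if $(P_n)_x\Psi=\Psi$.

**Lemma.** *Let $U(x,y)$ be the function obtained by applying $P_{2n}$ to $V(|x-y|)$ in the variable $x$. Let $R=\max(|x|,|y|)$. Then:*

* **(a)** *$\langle\Psi,V\Phi\rangle=\langle\Psi,U\Phi\rangle$ whenever $\Psi,\Phi$ have degree at most $n$ and the integrals converge absolutely.*
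* **(b)** *$|U|+|x|\,|\nabla_xU|\le C(1+n)^2/R$.*
* **(c)** *$\|[M_x,U]\|\le C(1+n)^2$.*

**Proof.** (a) For fixed $y$, the function $\bar\Psi\Phi$ is a polynomial of degree at most $2n$ on each sphere $|x|=r$. The difference $V-U$ is orthogonal to such polynomials.

(b) Put $d=2n$, $r=|x|$ and $r'=|y|$, and let $\theta$ be the angle between $x$ and $y$. The Legendre polynomials $q_k$ satisfy $|q_k|\le1$ on $[-1,1]$. Bernstein's inequality for trigonometric polynomials then gives $|\partial_\theta\, q_k(\cos\theta)|\le k$.

For the Newton potential, the multipole expansion gives
$$P_d\frac1{|x-y|}=\sum_{k=0}^d\frac{\min(r,r')^k}{R^{k+1}}\,q_k(\cos\theta).$$
The $k$-th term is continuous across $r=r'$ and bounded by $1/R$. Its derivatives $r\partial_r$ and $\partial_\theta$ are bounded by $(k+1)/R$ and $k/R$. Summing over $k$ proves (b) for this part.

Now let $f(x)=w(|x-y|)$. With respect to normalized measure on the sphere, $P_d$ has kernel $\sum_{k\le d}(2k+1)q_k(\omega\cdot\omega')$, which is bounded by $(d+1)^2$. Also, $P_d$ commutes with $r\partial_r$ and $L$, and $r^2|\nabla f|^2=|r\partial_rf|^2+|Lf|^2$. Hence $|P_df|+r|\nabla P_df|$ is at most $(d+1)^2$ times the spherical mean of $|f|+r|\nabla f|$. This mean equals
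$$\frac1{2rr'}\int_{|r-r'|}^{r+r'}\tau|w(\tau)|\,d\tau+\frac1{2r'}\int_{|r-r'|}^{r+r'}\tau|w'(\tau)|\,d\tau .$$
By (1), the first term is at most $C/R$. So is the second. If $r'\ge r/2$, use $\int_0^\infty\tau|w'|\,d\tau<\infty$. If $r'<r/2$, use $\tau|w'(\tau)|\le C/r$ on the interval of integration.

(c) Fix $y$. Since $M=K|x|^2+iv\cdot x=|x|^2K-ix\cdot v$, we have, as in [2],
$$[M,U]=[K,|x|^2U]+i\,(v\cdot xU+Ux\cdot v). \tag{4}$$
By (b), both $|xU|$ and the Lipschitz constant of $|x|^2U$ are at most $C(1+n)^2$, uniformly in $y$. Now apply (3) and $|v|\le1$. ∎

## 3. Proof of the theorem

Write $\langle B\rangle_t=\operatorname{Tr}B\gamma_t$. Let $D=N^2$ for HF and $D=N^2+N$ for cutoff HFB.

**Step 1: all interaction terms are pairing terms.** At a given time, diagonalize $\gamma=\sum_j|\varphi_j\rangle\langle\varphi_j|$ with orthogonal, unnormalized $\varphi_j$. Let $\Psi$ run over the antisymmetric functions
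$$\alpha\qquad\text{and}\qquad\Psi_{jk}=\varphi_j\otimes\varphi_k-\varphi_k\otimes\varphi_j\quad(j<k).$$
Expanding the products gives
$$\sum_{j<k}\Psi_{jk}(x,y)\overline{\Psi_{jk}(x',y)}=\gamma(x,x')\rho(y)-\gamma(x,y)\gamma(y,x').$$
This is the usual formula for the two-particle density of a quasi-free state (see [7]). It yields
$$E=\langle K\rangle+\frac\kappa2\sum_\Psi\langle\Psi,V\Psi\rangle,\qquad \sum_\Psi\Psi\Psi^*=N\gamma-\gamma^2+\alpha\alpha^*,\qquad\sum_\Psi\|\Psi\|^2\le D. \tag{5}$$
It also turns the upper left entry of (2) into
$$i\dot\gamma=X-X^*,\qquad X=K\gamma+\kappa P\sum_\Psi(V\Psi)\Psi^* .$$
An operator $B$ that commutes with rotations commutes with every $P_n$. For such $B$ we obtain
$$\frac d{dt}\langle B\rangle=\langle i[K,B]\rangle+\kappa\sum_\Psi\langle\Psi,i[V,B_x]\Psi\rangle. \tag{6}$$

**Step 2: the degrees are controlled.** We claim that the $\Psi$ can be chosen of finite degrees $n_\Psi$ such that
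$$\sum_\Psi(1+n_\Psi)^2\|\Psi\|^2\le Q, \tag{7}$$
with $Q$ independent of time. For cutoff HFB, take $n_\Psi=\Lambda$ and $Q=(1+\Lambda)^2D$.

For HF, $\gamma_t$ commutes with rotations by uniqueness, and therefore so does $H$. Thus $\frac d{dt}\langle P_n\rangle=\langle i[H,P_n]\rangle=0$ for all $n$, and $\langle L^2\rangle$ is conserved. Choose each $\varphi_j$ with a definite angular momentum $\ell_j$. Then $\Psi_{jk}$ has degree at most $\max(\ell_j,\ell_k)$, and $\|\Psi_{jk}\|^2=2\|\varphi_j\|^2\|\varphi_k\|^2$. So the sum in (7) is at most
$$2N\sum_j(1+\ell_j)^2\|\varphi_j\|^2\le4N\langle1+L^2\rangle_0=:Q.$$

**Step 3: the virial inequalities.** Take $B=M$ in (6). Since $i[K,x]=v$, we have $i[K,M]=A$. The operator $M_x$ preserves degrees, so by part (a) of the Lemma we may replace $V$ in each summand by its truncation $U$, with $n=n_\Psi$. Part (c) and (7) give
$$\frac d{dt}\langle M\rangle\le\langle A\rangle+C\kappa Q. \tag{8}$$

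Next take $B=A$. We have $i[K,A]=2p^2/K\le2K$ and $i[V,A_x]=-2x\cdot\nabla_xV$. Since $|\Psi|^2$ is symmetric in $x$ and $y$, the latter function may be replaced by
$$-(x\cdot\nabla_x+y\cdot\nabla_y)V=-rV'(r)=V(r)-\big(w(r)+rw'(r)\big)\le V(r)+b,$$
where now $r=|x-y|$. By (5),
$$\frac d{dt}\langle A\rangle\le2E+\kappa bD. \tag{9}$$

Inequalities (8) and (9) are understood as integrated from $0$ to $t$; see Appendix B. Together they give, for $0\le t<T$,
$$0\le\langle M\rangle_t\le\langle M\rangle_0+\big(\langle A\rangle_0+C\kappa Q\big)\,t+\Big(E+\frac\kappa2\,bD\Big)\,t^2 .$$
The coefficient of $t^2$ is negative by hypothesis. Hence $T<\infty$. ∎

## Appendix A. Proof of Calderón's estimate (3)

We use harmonic extension, in the spirit of Lenzmann and Schikorra [6]. The second use of Green's formula below is a device familiar from Wolff's proof of the corona theorem.

It suffices to show $|\operatorname{Im}\langle Ku,fu\rangle|\le C\|u\|^2$ for real $f$ with $|\nabla f|\le1$, with $C$ independent of $m$. By approximation, assume that $m>0$, $f\in C_c^\infty$ and $u$ is a Schwartz function.

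On the half-space $\{(x,s):s>0\}$, with full gradient $\nabla$ and Laplacian $\Delta$, set $h=e^{-sK}u$ and $F=e^{-s|p|}f$. Then
$$\Delta h=m^2h,\qquad\Delta F=0,\qquad|\nabla_xF|\le1 .$$
All derivatives of $F$ are bounded and all derivatives of $h$ decay rapidly, so we may integrate by parts freely.

Apply Green's formula $\iint s\,\Delta G=\int G(x,0)\,dx$ to $G=|h|^2$ and to $G=g^2|h|^2$, where $g=\partial_{x_l}F$. We have $\Delta|h|^2\ge2|\nabla h|^2$ and
$$\Delta(g^2|h|^2)\ge2|\nabla g|^2|h|^2-8|\nabla g||h||\nabla h|\ge|\nabla g|^2|h|^2-16|\nabla h|^2 .$$
Using also $\partial_s^2F=-\Delta_xF$, we conclude that
$$\iint s\,|\nabla h|^2+\iint s\,|\nabla^2F|^2|h|^2\le C\|u\|^2. \tag{10}$$

Let $J=\operatorname{Im}(\bar h\nabla h)$, with $x$-part $J'$ and $s$-component $J_0$. Then
$$\partial_sJ_0=-\operatorname{div}_xJ',\qquad\partial_sJ'=\nabla_xJ_0+2\operatorname{Im}(\partial_s\bar h\,\nabla_xh).$$
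Apply the divergence theorem, integrate by parts in $s$, and then use these two identities to integrate by parts in $x$:
$$\begin{aligned}\operatorname{Im}\langle Ku,fu\rangle&=\int fJ_0(x,0)\,dx=-\iint\nabla F\cdot J=\iint s\,\partial_s(\nabla F\cdot J)\\&=2\iint s\,\Big(\nabla\partial_sF\cdot J+\nabla_xF\cdot\operatorname{Im}(\partial_s\bar h\,\nabla_xh)\Big).\end{aligned}$$
By Cauchy–Schwarz and (10), this is at most $C\|u\|^2$ in absolute value. ∎

## Appendix B. Justification of (8) and (9) in the energy space

We use Kato's inequality $|x|^{-1}\le\frac\pi2|p|$. Together with (5), it shows that $(1+K)^{-1/2}X(1+K)^{1/2}$ is trace class, with norm locally bounded in time. Consequently the integrated form of (6) holds whenever $B$ commutes with rotations and $B,B^*$ are bounded on $H^{1/2}$. Indeed, test the equation with $1_{|p|\le\lambda}B\,1_{|p|\le\lambda}$ and let $\lambda\to\infty$. For such $B$, part (a) of the Lemma replaces $V$ by $U$. It remains to approximate $M$ and $A$ by operators of this kind.

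**The observable $M$.** For $0<\varepsilon,\delta\le1$ and $c\in\{0,1\}$, take
$$B=\sum_la_l(c+K_\delta)a_l,\qquad a=xe^{-|\varepsilon x|^2},\qquad K_\delta=K(1+\delta K)^{-1}.$$
We have $|\nabla_pK_\delta|\le1$ and $[K_\delta,f]=(1+\delta K)^{-1}[K,f](1+\delta K)^{-1}$. So the proof of (c) applies with $K_\delta$ in place of $K$. The Gaussian factors and $|a|^2$ commute with $U$, so the interaction term in (6) is still bounded by $C\kappa Q$.

Write $xe^{-|x|^2}=\int\zeta(\xi)e^{i\xi\cdot x}d\xi$ with $\zeta$ a vector-valued Schwartz function. Then
$$v^\varepsilon:=i[K,a]=i\int\zeta(\xi)\,e^{i\varepsilon\xi\cdot x}\,\frac{K(p+\varepsilon\xi)-K(p)}\varepsilon\,d\xi .$$
The quotient is bounded by $|\xi|$. Thus $v^\varepsilon$ is uniformly bounded on $H^{1/2}$ and converges strongly there to $v$. Letting $\delta\to0$ in (6) gives
$$\langle a\cdot(c+K)a\rangle_t\le\langle a\cdot(c+K)a\rangle_0+2\operatorname{Re}\int_0^t\langle a\cdot(c+K)v^\varepsilon\rangle_\tau\,d\tau+C\kappa Qt .$$
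The initial term converges to $\langle c|x|^2+M\rangle_0$, because $e^{-|\varepsilon x|^2}\to1$ strongly on $H^{1/2}$.

Take $c=1$ first. Cauchy–Schwarz and Gronwall's lemma bound $(1+K)^{1/2}a\gamma_t^{1/2}$ in Hilbert–Schmidt norm, uniformly in $\varepsilon$ and locally uniformly in $t$. Hence $(1+K)^{1/2}x\gamma_t^{1/2}$ is Hilbert–Schmidt and is the weak limit of these operators. In particular, $\langle A\rangle_t=2\operatorname{Re}\langle x\cdot Kv\rangle_t$ is well defined. Now take $c=0$ and let $\varepsilon\to0$. Weak lower semicontinuity on the left and dominated convergence on the right give the integrated form of (8).

**The observable $A$.** Take $B=(e^{i\varepsilon A}-1)/(i\varepsilon)$, where $e^{i\varepsilon A}u(x)=e^{3\varepsilon}u(e^{2\varepsilon}x)$. By the preceding paragraph, $A\gamma_t^{1/2}$ is Hilbert–Schmidt from $L^2$ to $H^{-1/2}$. Therefore $\langle B\rangle_t\to\langle A\rangle_t$ as $\varepsilon\downarrow0$. Moreover,
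$$i[K,B]=\frac{K(p)-K(e^{-2\varepsilon}p)}\varepsilon\,e^{i\varepsilon A},\qquad i[U,B_x]=\frac{U(x,y)-U(e^{2\varepsilon}x,y)}\varepsilon\,e^{i\varepsilon A_x}.$$
The first quotient is bounded by $2|p|$ and converges to $2p^2/K$. The second is bounded by $C(1+n)^2/R$, by (b), and converges almost everywhere to $-2x\cdot\nabla_xU$. The dilations are strongly continuous on $H^{1/2}$ and on $L^2(R^{-1}dx\,dy)$.

Dominated convergence therefore applies in (6), provided that
$$\sum_\Psi(1+n_\Psi)^2\langle\Psi,R^{-1}\Psi\rangle$$
is locally bounded in time. For cutoff HFB, (5) bounds this sum by $(1+\Lambda)^2(N+1)\langle|x|^{-1}\rangle$. For HF, use
$$\langle\Psi_{jk},R^{-1}\Psi_{jk}\rangle\le4\|\varphi_j\|^2\langle\varphi_k,|x|^{-1}\varphi_k\rangle,$$
labelling each pair so that $\ell_j\ge\ell_k$. This bounds the sum by $8\langle1+L^2\rangle\langle|x|^{-1}\rangle$. In both cases Kato's inequality gives the required local bound.

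Finally, $U$ is a partial sum of the Legendre series of $V$ in $\cos\theta$. So it is symmetric in $x$ and $y$, and $(x\cdot\nabla_x+y\cdot\nabla_y)U$ is the truncation of $rV'(r)$, where $r=|x-y|$. Symmetrizing and repeating the argument for (a) gives
$$-2\langle\Psi,(x\cdot\nabla_xU)\Psi\rangle=-\langle\Psi,rV'(r)\Psi\rangle\le\langle\Psi,(V+b)\Psi\rangle .$$
With (5), this proves the integrated form of (9). ∎
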